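\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modn}{mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ul}{\underline{\ell}}

\begin{document}

\title[$nd\Z$-cluster tilting for $d$-Nakayama algebras]{A short proof of the classification of $nd\Z$-cluster tilting subcategories of $d$-Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xing determined the non-self-injective $d$-Nakayama algebras that have an $nd\Z$-cluster tilting subcategory for $n>1$, and showed that this subcategory is unique. We give a short proof of the full classification. It treats acyclic and cyclic algebras together, and includes the radical square zero case and the classical case $d=1$. Dimension shifting reduces the problem to the distinguished $d\Z$-cluster tilting subcategory of Jasso and K\"ulshammer, where it becomes a computation with increasing sequences of integers.
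\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher Auslander--Reiten theory, initiated by Iyama \cite{Iya07}, studies a finite dimensional algebra through the $d$-cluster tilting subcategories of its module category. Such a subcategory is $d\Z$-cluster tilting if its self-extensions are concentrated in degrees divisible by $d$ \cite{IJ17}. This condition is automatic in global dimension $d$, and in general it allows one to pass to the singularity category \cite{Kva21}.

For Nakayama algebras these subcategories were classified by Herschend, Kvamme and Vaso \cite{HKV25}, following work of Vaso \cite{Vas19} and of Darp\"o and Iyama \cite{DI20}. Jasso and K\"ulshammer \cite{JK19} attached to every Kupisch series a $d$-Nakayama algebra, which comes with a $d\Z$-cluster tilting subcategory $\M$. Sen \cite[Proposition 6.14]{Sen23} found homogeneous $d$-Nakayama algebras that are $nd$-representation finite with $n>1$. Xing \cite{Xin26} then classified the $nd\Z$-cluster tilting subcategories of all non-self-injective $d$-Nakayama algebras. One exists exactly when the Kupisch series is glued from homogeneous pieces of prescribed widths. It then consists of the projective modules, the injective modules and the simple modules at the gluing points.

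The proof in \cite{Xin26} develops a gluing theory for module categories and a notion of partial cluster tilting. For a homogeneous piece it computes the global dimension of an endomorphism algebra, using higher almost split sequences and a formula for the global dimension of the piece. For cyclic algebras it uses the gluing systems of \cite{Vas20} and an orbit theorem from \cite{DI20}. The radical square zero case is taken from \cite{HKV25}.

We prove the same classification, stated as Theorem \ref{thm:main}, without these tools. The only results we quote are basic properties of cluster tilting subcategories (Proposition \ref{prop:ct}) and the description of $\M$ (Proposition \ref{prop:JK}). The main simplification is Lemma \ref{lem:criterion}. It shows that a candidate subcategory $\C$ is maximal once every indecomposable module in $\M$ is carried into $\C$ by fewer than $n$ applications of $\Omega^{-d}$. Since $\Omega^{-d}$ shifts a sequence of integers by one place, this is a single inequality, and we never have to describe a module outside $\M$. In the converse direction, a descent (Lemma \ref{lem:inner}) excludes all unwanted modules in $\M$ at once. The prescribed widths then come from one equation, which also gives existence.

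Several ingredients of the converse come from earlier work. The closure properties in Lemma \ref{lem:closure} are those of \cite[Proposition 2.4]{HKV25} and \cite[Proposition 2.12]{Xin26}. For $d\geq 2$, the extension used in Lemma \ref{lem:cut} is the one found in \cite[Lemmas 3.1 and 3.2]{Xin26}. The two test tuples in Lemma \ref{lem:width} appear in \cite[Proposition 3.9]{Xin26}. We prove all of these steps here. Self-injective algebras lie outside the classification, and we do not revisit the partial results on them in \cite[Section 3.3]{Xin26}.

\section{Preliminaries}

\subsection{Notations and conventions}

Fix integers $d\geq 1$ and $n\geq 2$ and a field $\Bbbk$. Algebras and modules are finite dimensional, and $D=\Hom_\Bbbk(-,\Bbbk)$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. Syzygies and cosyzygies are formed with projective covers and injective envelopes. We put $\tau_s=\tau\Omega^{s-1}$ and $\tau_s^{-1}=\tau^{-1}\Omega^{-(s-1)}$, so that
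\[
\tau_{nd}=\tau_d\Omega^{(n-1)d},\qquad \tau_{nd}^{-1}=\tau_d^{-1}\Omega^{-(n-1)d}.
\]

\subsection{$d\Z$-cluster tilting subcategories}

A functorially finite subcategory $\C\subseteq\modn A$ is \emph{$s$-cluster tilting} if
\begin{align*}
\C&=\{X\mid \Ext^i_A(\C,X)=0\text{ for }0<i<s\}\\
&=\{X\mid \Ext^i_A(X,\C)=0\text{ for }0<i<s\}.
\end{align*}
It is \emph{$s\Z$-cluster tilting} if in addition $\Ext_A^i(\C,\C)=0$ for all $i\notin s\Z$. An $s$-cluster tilting subcategory contains $A$ and $DA$, and is not properly contained in another one.

\begin{Prop}[{\cite[Theorem 2.8]{Iya08}, \cite[Section 2.2]{IJ17}}]\label{prop:ct}
Let $\C\subseteq \modn A$ be $s$-cluster tilting.
\begin{itemize}
\item[(a)] $\tau_s$ and $\tau_s^{-1}$ are mutually inverse bijections between the isomorphism classes of non-projective and of non-injective indecomposable modules in $\C$.
\item[(b)] $\C$ is $s\Z$-cluster tilting if and only if $\Omega^s\C\subseteq\C$, if and only if $\Omega^{-s}\C\subseteq\C$.
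\end{itemize}
\end{Prop}

The next lemma is a variant of the usual characterization of cluster tilting by resolutions \cite[Section 2.2]{Iya07}. It tests only modules in a given $d$-cluster tilting subcategory, and it needs no approximations.

\begin{Lem}\label{lem:criterion}
Let $\M\subseteq\modn A$ be $d$-cluster tilting and let $\C\subseteq \modn A$ be a subcategory containing $DA$. Assume that for every indecomposable $M\in\M$ there is $0\leq k<n$ with $\Omega^{-kd}M\in\C$. If $\Ext^i_A(\C,X)=0$ for $0<i<nd$, then $X\in\C$.
\end{Lem}

\begin{proof}
We may assume that $X$ is indecomposable. As $DA\in\C$, the connecting map $\Ext_A^i(Y,X)\to\Ext_A^{i+1}(\Omega^{-1}Y,X)$ is injective for every module $Y$ and $0<i<nd$. So for $M$ and $k$ as in the statement and $0<i<d$ we get
\[
\Ext_A^i(M,X)\hookrightarrow\Ext_A^{i+kd}(\Omega^{-kd}M,X)=0.
\]
Hence $X\in\M$, and $\Omega^{-kd}X\in\C$ for some $0\leq k<n$. If $k=0$ we are done. Otherwise
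\[
\Ext_A^1(\Omega^{-1}X,X)\hookrightarrow\Ext_A^{kd}(\Omega^{-kd}X,X)=0.
\]
So the injective envelope of $X$ splits, and $X\in\add DA\subseteq\C$.
\end{proof}

\subsection{Higher Nakayama algebras}

A \emph{Kupisch series} is a family of integers $\ul=(\ell_i)_{i\in V}$ with $2\leq\ell_{i+1}\leq\ell_i+1$ whenever $i,i+1\in V$, of one of two kinds. It is \emph{acyclic} if $V=\{1,\dots,m\}$ and $\ell_1=1$. It is \emph{cyclic} if $V=\Z$ and $\ell_{i+m}=\ell_i$ for all $i$, with $m\geq1$ fixed. In the acyclic case we assume $m\geq 2$, which excludes only the self-injective algebra $\Bbbk$. A \emph{translate} of a tuple of integers is obtained by adding a multiple of $(m,\dots,m)$ in the cyclic case; in the acyclic case it is the tuple itself.

We use the coordinates of \cite{Xin26}. Let $os^r$ be the set of integer tuples $z_1<\dots<z_r$ such that $j=z_r-r+1$ lies in $V$ and $z_1\geq j-\ell_j+1$. For $d\geq2$, the \emph{$d$-Nakayama algebra} $A=A^d_{\ul}$ is given by the quiver with vertex set $os^d$ and arrows $z\to z+e_i$, taken modulo translation. Its relations say that all squares commute, where a path through a tuple outside $os^d$ is zero. For $d=1$ it is the Nakayama algebra with Kupisch series $\ul$.

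Define non-decreasing maps $f\colon V+d\to V$ and $g\colon V\to V+d$ by
\[
f(j)=j-d-\ell_{j-d}+1,\qquad g(i)=\max\{j\mid f(j)\leq i\}.
\]
Thus $f(j)\leq i$ if and only if $j\leq g(i)$. From now on a \emph{tuple} is an element of $os^{d+1}$, that is, a sequence $x=(x_0<\dots<x_d)$ with $f(x_d)\leq x_0$. It defines a module $M(x)$, with a copy of $\Bbbk$ for each $z\in os^d$ satisfying $x_0\leq z_1<x_1\leq\dots\leq z_d<x_d$, and identity maps between these copies. For $c\in V$ the module $S_c=M(c,c+1,\dots,c+d)$ is simple. We write $x\pm1$ for $(x_0\pm1,\dots,x_d\pm1)$, and
\[
x\preccurlyeq y\quad\text{if}\quad x_0\leq y_0<x_1\leq y_1<\dots<x_d\leq y_d.
\]

The following facts are from \cite[Sections 2--4]{JK19}; see in particular Propositions 2.22 and 2.25 and Theorem 3.16 there.

\begin{Prop}\label{prop:JK}
Let $A=A^d_{\ul}$.
\begin{itemize}
\item[(a)] $\M=\add\{M(x)\mid x\in os^{d+1}\}$ is $d\Z$-cluster tilting. Each $M(x)$ is indecomposable, and $M(x)\cong M(y)$ if and only if $x$ is a translate of $y$.
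\item[(b)] $\Hom_A(M(x),M(y))$ has a basis indexed by the translates $x'$ of $x$ with $x'\preccurlyeq y$. The basis elements for $x\preccurlyeq y$ and $y\preccurlyeq z$ compose to the basis element for $x\preccurlyeq z$ if this relation holds, and to zero otherwise.
\item[(c)] $M(x)$ is projective if and only if $x_0=f(x_d)$, and injective if and only if $x_d=g(x_0)$.
\item[(d)] If $M(x)$ is not projective, then $\tau_dM(x)\cong M(x-1)$ and
\[
\Omega^dM(x)\cong M(f(x_d),x_0,\dots,x_{d-1}).
\]
The projective cover of $\Omega^{d-1}M(x)$ is $M(f(x_d),x_0,\dots,x_{d-2},x_d)$, and $\Omega^dM(x)$ embeds in it by the basis element from \textup{(b)}.
\item[(e)] If $M(x)$ is not injective, then $\tau_d^{-1}M(x)\cong M(x+1)$ and
\[
\Omega^{-d}M(x)\cong M(x_1,\dots,x_d,g(x_0)).
\]
\end{itemize}
\end{Prop}

By (c), a constant cyclic series gives a self-injective algebra. Reversing the quiver shows that $A^{\mathrm{op}}$ is again a $d$-Nakayama algebra, and that $D$ acts on tuples by the reflection
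\[
(x_0,\dots,x_d)\mapsto(m+d+1-x_d,\dots,m+d+1-x_0).
\]
This exchanges the roles of $f$ and $g$. Dual statements below are obtained in this way.

We also need the analogue of the description of $\Ext^d$ in \cite[Section 3]{OT12}.

\begin{Lem}\label{lem:ext}
We have $\Ext_A^d(M(y),M(x))\neq0$ if and only if, after replacing $y$ by a translate,
\[
x_0<y_0\leq x_1<y_1\leq\dots\leq x_d<y_d\leq g(x_0).
\]
\end{Lem}

\begin{proof}
The inequalities imply $f(y_d)\leq x_0<y_0$, so both conditions fail if $M(y)$ is projective. Otherwise put $w=(f(y_d),y_0,\dots,y_{d-1})$ and $p=(f(y_d),y_0,\dots,y_{d-2},y_d)$. By Proposition \ref{prop:JK}(d), the extension group is the cokernel of
\[
\Hom_A(M(p),M(x))\to\Hom_A(M(w),M(x)).
\]
By Proposition \ref{prop:JK}(b), it is nonzero exactly when $w\preccurlyeq x$ and $p\not\preccurlyeq x$ for some translate of $y$. The first condition reads $f(y_d)\leq x_0<y_0\leq\dots<y_{d-1}\leq x_d$. Given this, the second reads $x_d<y_d$.
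\end{proof}

\subsection{Piecewise homogeneous Kupisch series}

Call $c\in V$ a \emph{cut} if no tuple has both $x_0<c$ and $x_d>c+d$. This notion is self-dual. It means that $\ell_{c+1}=2$ or $c+1\notin V$.

\begin{Def}\label{def:blocks}
Let $B\subseteq V$ be non-empty, with $1,m\in B$ in the acyclic case and $B+m=B$ in the cyclic case. We call $B$ a \emph{decomposition} of $\ul$ if for any two consecutive elements $a<b$ of $B$ there is an integer $2\leq\ell\leq b-a+1$ such that
\[
\ell_{a+i}=\min\{i+1,\ell\}\qquad\text{for }1\leq i\leq b-a.
\]
Then $[a,b]$ is a \emph{block} of \emph{height} $\ell$ and \emph{width} $b-a$. The block is \emph{$n$-admissible} if one of the following holds.
\begin{itemize}
\item[(a)] $\ell=2$ and $b-a=n$.
\item[(b)] $\ell\geq3$, $(d+1)\mid(n-2)$ and $b-a=\frac{n-2}{d+1}(\ell+d-1)+\ell$.
\end{itemize}
We call $B$ \emph{$n$-admissible} if all its blocks are, and we put
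\[
\C_B=\add\bigl(\{A,DA\}\cup\{S_c\mid c\in B\}\bigr)\subseteq\M.
\]
\end{Def}

Fix a decomposition $B$ and a block $[a,b]$ of height $\ell$, and put $L=\ell+d-1$. All elements of $B$ are cuts, so
\begin{equation}\label{eq:fg}
\begin{aligned}
f(j)&=\max\{a,j-L\}&&\text{for }a+d<j\leq b+d,\\
g(i)&=\min\{i+L,b+d\}&&\text{for }a\leq i<b.
\end{aligned}
\end{equation}
We say that a tuple $x$ \emph{lies in the block} if $a\leq x_0$ and $x_d\leq b+d$. Every tuple lies in some block. The tuples in $[a,b]$ are precisely the increasing sequences in $\{a,\dots,b+d\}$ with $x_d-x_0\leq L$. Hence the reflection takes $B$ to a decomposition for $A^{\mathrm{op}}$ with the same heights and widths. A tuple in the block is called
\begin{itemize}
\item \emph{initial} if $x_0=a$ and $x_d-x_0<L$;
\item \emph{inner} if $x_0>a$, $x_d<b+d$ and $x_d-x_0<L$.
\end{itemize}
We extend an initial or inner tuple to a strictly increasing sequence $(x_i)_{i\geq0}$ by
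\[
x_{i+d+1}=x_i+L.
\]
Let $k(x)$ be the least $k$ with $x_{k+d}\geq b+d$. Since $a+L\leq b+d$, we have $k(x)\geq1$.

\begin{Lem}\label{lem:block}
Let $x$ be a tuple.
\begin{itemize}
\item[(a)] If $x$ lies in a block, then $M(x)\in\C_B$ if and only if $x$ is not inner.
\item[(b)] $M(x)$ is non-injective if and only if $x$ is initial or inner in some block.
\item[(c)] Let $x$ be initial or inner in $[a,b]$. Then
\[
\Omega^{-kd}M(x)\cong M(x_k,\dots,x_{k+d})\qquad\text{for }0\leq k<k(x),
\]
and $\Omega^{-k(x)d}M(x)$ is a nonzero module in $\C_B$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) This is clear for the tuples of $S_a$ and $S_b$. For any other tuple in $[a,b]$, \eqref{eq:fg} shows that $M(x)$ is projective if and only if $x_0=a$ or $x_d-x_0=L$, and injective if and only if $x_d=b+d$ or $x_d-x_0=L$.

(b) Apart from the injective module $S_m$ in the acyclic case, there is a block with $a\leq x_0<b$. Then $M(x)$ is non-injective if and only if $x_d<\min\{x_0+L,b+d\}$.

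(c) For $k<k(x)$ we have $x_k<b$, so $g(x_k)=\min\{x_{k+d+1},b+d\}>x_{k+d}$. Now apply Proposition \ref{prop:JK}(e) repeatedly. Step number $k(x)$ gives a tuple in the block with last entry $b+d$, and (a) applies.
\end{proof}

\begin{Lem}\label{lem:width}
A block $[a,b]$ is $n$-admissible if and only if
\begin{equation}\label{eq:width}
x_{n+d-1}=b+d-1\qquad\text{for every initial tuple $x$ in $[a,b]$.}
\end{equation}
\end{Lem}

\begin{proof}
If $\ell=2$, then $L=d+1$ and the only initial tuple has $x_i=a+i$ for all $i$. So \eqref{eq:width} says $b-a=n$.

Let $\ell\geq3$ and write $n+d-1=q(d+1)+r$ with $0\leq r\leq d$. Then $x_{n+d-1}=x_r+qL$. The initial tuples $(a,a+1,\dots,a+d)$ and $(a,a+2,\dots,a+d+1)$ agree only in position $0$. So \eqref{eq:width} holds if and only if $r=0$ and $a+qL=b+d-1$. Equivalently, $n-2=(q-1)(d+1)$ and $b-a=(q-1)L+\ell$.
\end{proof}

\section{Classification}

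We first show that an $nd\Z$-cluster tilting subcategory determines an $n$-admissible decomposition. We then show that every such decomposition $B$ gives an $nd\Z$-cluster tilting subcategory $\C_B$.

\subsection{Necessary conditions}

In this subsection $A=A^d_{\ul}$ is not self-injective and $\C\subseteq\modn A$ is $nd\Z$-cluster tilting. We do not assume $\C\subseteq\M$. Put
\[
B=\{c\in V\mid c\text{ is a cut and }S_c\in\C\}.
\]

\begin{Lem}\label{lem:closure}
Let $X=M(x)\in\C$.
\begin{itemize}
\item[(a)] For $0<i<nd$, neither $\Omega^iX$ nor $\Omega^{-i}X$ is a nonzero module in $\C$.
\item[(b)] If $X$ is not injective, then neither is $\Omega^{-kd}X$ for $0\leq k<n$, and $M(\sigma x)\in\C$, where
\[
\sigma x=(f(x_d+1),x_0+1,\dots,x_{d-1}+1).
\]
\item[(c)] If $X$ is not projective, then $M(\rho x)\in\C$, where
\[
\rho x=(x_1-1,\dots,x_d-1,g(x_0-1)).
\]
\end{itemize}
\end{Lem}

\begin{proof}
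(a) If $\Omega^iX\neq0$, then $\Ext_A^i(X,\Omega^iX)\cong\Ext_A^1(\Omega^{i-1}X,\Omega^iX)\neq0$. The other claim is dual.

(b) By Proposition \ref{prop:ct}(a), $Y=\tau_d^{-1}\Omega^{-(n-1)d}X$ is a nonzero module in $\C$, which gives the first claim. Moreover $\tau_dW\cong X$ for $W=\Omega^{(n-1)d}Y$. By Proposition \ref{prop:JK}(d,e), both $Y$ and $W$ are given by tuples, and $W\cong M(x+1)$. Therefore $M(\sigma x)\cong\Omega^dW=\Omega^{nd}Y\in\C$.

Part (c) is dual to (b).
\end{proof}

\begin{Lem}\label{lem:cut}
If $f(j)=f(j+1)=a$, then $a\in B$. Dually, if $g(i)=g(i+1)=b+d$, then $b\in B$.
\end{Lem}

\begin{proof}
We may take $j$ minimal with $f(j)=a$. Since $g(a)>j$, the modules $M(a,x_1,\dots,x_{d-1},j)$ are projective and not injective. Applying $\sigma$ to them gives
\begin{equation}\label{eq:family}
M(y)\in\C\qquad\text{whenever }y_0=a,\ y_1=a+1\text{ and }y_d\leq j.
\end{equation}
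In particular $S_a\in\C$.

Suppose that $a$ is not a cut. Then $f(a+d+1)<a$, so $j\geq a+d+2$. By minimality $f(j-1)<a$, so $g(a-1)=j-1$. Consider
\begin{align*}
u&=(a,a+1,a+3,\dots,a+d+1),\\
\rho u&=(a,a+2,\dots,a+d,j-1),\\
\rho^2u&=(a+1,\dots,a+d-1,j-2,j-1).
\end{align*}
For $d=1$ these mean $(a,a+1)$, $(a,j-1)$ and $(j-2,j-1)$. The modules $M(u)$ and $M(\rho u)$ are not projective, as $f(j-1)<a$. So all three modules lie in $\C$, by \eqref{eq:family} and Lemma \ref{lem:closure}(c).

\emph{The case $d\geq2$.} Put $v=(a,a+1,\dots,a+d-1,j-2)$. Then $M(v)\in\C$ by \eqref{eq:family}, while $\Ext_A^d(M(\rho^2u),M(v))\neq0$ by Lemma \ref{lem:ext}. This is a contradiction, since $0<d<nd$.

\emph{The case $d=1$.} Now $\C$ contains
\[
M(a,a+1),\qquad M(j-2,j-1),\qquad M(a,j),\qquad X=M(a,j-1).
\]
None of them is injective, since $g(j-2)\geq g(a)>j$. Let $M(p,q)$ be one of them. By Lemma \ref{lem:closure}(b) and Proposition \ref{prop:JK}(e), the first $n+2$ terms of $p,q,g(p),g(q),g^2(p),\dots$ increase strictly, and consecutive terms give $\Omega^{-k}M(p,q)$ for $0\leq k\leq n$.

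Let $x_0,\dots,x_{n+1}$ be these terms for $X$. We claim that $x_{k+1}\geq x_k+2$ for $0\leq k\leq n$. For $k=2t$, the first two modules give
\[
x_k=g^t(a)<g^t(a+1)\leq g^t(j-2)<g^t(j-1)=x_{k+1}.
\]
For $k=2t+1$ we have
\[
x_k=g^t(j-1)<g^t(j)<g^{t+1}(a)=x_{k+1}.
\]
Here the second inequality comes from $M(a,j)$. The first is strict because otherwise $\Omega^{-2t}X\cong\Omega^{-2t}M(a,j)$ with $2t\leq n-1$. That would give $\tau_n^{-1}X\cong\tau_n^{-1}M(a,j)$, contrary to Proposition \ref{prop:ct}(a).

Both $\tau_n^{-1}X\cong M(x_{n-1}+1,x_n+1)$ and $\Omega^{-n}X\cong M(x_n,x_{n+1})$ lie in $\C$. By the claim,
\[
x_{n-1}+1<x_n\leq x_n+1<x_{n+1}=g(x_{n-1})\leq g(x_{n-1}+1).
\]
Lemma \ref{lem:ext} gives $\Ext_A^1(\Omega^{-n}X,\tau_n^{-1}X)\neq0$, again a contradiction.
\end{proof}

\begin{Lem}\label{lem:shape}
The set $B$ is a decomposition of $\ul$, and $\C_B\subseteq\C$.
\end{Lem}

\begin{proof}
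In the acyclic case $1,m\in B$, since $S_1$ is projective and $S_m$ is injective. In the cyclic case $B+m=B$ and $f(j+m)=f(j)+m$. If $f$ were strictly increasing, all its steps would equal $1$, so $\ul$ would be constant and $A$ self-injective. Hence $B\neq\emptyset$ by Lemma \ref{lem:cut}.

Let $a<b$ be consecutive in $B$. As $a$ is a cut, $f(a+d+1)=a$. Let $a+d<j<b+d$, so that $a\leq f(j)<b$. We apply Lemma \ref{lem:cut} twice. If $f(j+1)=f(j)$, then $f(j)\in B$ and hence $f(j)=a$. If $f(j+1)\geq f(j)+2$, then $g(f(j))=g(f(j)+1)=j$. This gives $j-d\in B$, which is impossible.

So on $\{a+d+1,\dots,b+d\}$ the map $f$ is first constant with value $a$, and then increases in steps of $1$. In other words, $f(j)=\max\{a,j-L\}$ there, for some $d+1\leq L\leq b-a+d$. This says that $[a,b]$ is a block of height $L-d+1$. The inclusion $\C_B\subseteq\C$ holds by the definition of $B$.
\end{proof}

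\begin{Lem}\label{lem:inner}
If $y$ is an inner tuple, then $M(y)\notin\C$.
\end{Lem}

\begin{proof}
Suppose that a block $[a,b]$ of height $\ell$ contains a counterexample $y$, and choose one with $y_0+\dots+y_d$ minimal. If $\ell=2$, then $M(y)=S_c$ for a cut $c$ with $a<c<b$. So $c\in B$, which is impossible.

Let $\ell\geq3$. By Lemma \ref{lem:block}(a), $M(y)$ is neither projective nor injective. If $y_d\leq a+L$, then $\Omega^dM(y)\cong M(a,y_0,\dots,y_{d-1})$ lies in $\C_B\subseteq\C$, contrary to Lemma \ref{lem:closure}(a). So $y_d>a+L$, and
\[
\sigma y=(y_d+1-L,y_0+1,\dots,y_{d-1}+1)
\]
is again inner. We have $M(\sigma y)\in\C$ by Lemma \ref{lem:closure}(b), and the sum of the entries has dropped by $L-d-1=\ell-2>0$. This contradicts minimality.
\end{proof}

\begin{Prop}\label{prop:necessary}
The decomposition $B$ is $n$-admissible.
\end{Prop}

\begin{proof}
Let $x$ be initial in a block $[a,b]$. By Lemma \ref{lem:block}, $M(x)$ is a non-injective module in $\C$, and $\Omega^{-k(x)d}M(x)$ is a nonzero module in $\C$. Lemma \ref{lem:closure}(a) forces $k(x)\geq n$. Hence
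\[
\tau_{nd}^{-1}M(x)\cong M(y),\qquad y=(x_{n-1}+1,\dots,x_{n+d-1}+1),
\]
and $y$ lies in the block. Since $M(y)\in\C$, the tuple $y$ is not inner. But $y_0>a$ and $y_d-y_0<L$, so $y_d=b+d$. This is \eqref{eq:width}, and Lemma \ref{lem:width} applies.
\end{proof}

\subsection{The non-self-injective case}

We now prove the converse and state the classification.

\begin{Prop}\label{prop:sufficient}
If $B$ is an $n$-admissible decomposition of $\ul$, then $\C_B$ is an $nd\Z$-cluster tilting subcategory of $\modn A^d_{\ul}$.
\end{Prop}

\begin{proof}
The subcategory $\C_B$ has an additive generator, so it is functorially finite. By Lemma \ref{lem:block}, its non-injective indecomposable modules are given by the initial tuples. The indecomposable modules in $\M$ that are not in $\C_B$ are given by the inner tuples.

Let $x$ be initial in $[a,b]$. By \eqref{eq:width} we have $k(x)=n$, so Lemma \ref{lem:block}(c) gives $\Omega^{-nd}M(x)\in\C_B$. Thus $\Omega^{-nd}\C_B\subseteq\C_B$. Suppose that, for some tuple $y$ and some $0<k<n$, the group
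\[
\Ext_A^{kd}(M(y),M(x))\cong\Ext_A^d(M(y),M(x_{k-1},\dots,x_{k+d-1}))
\]
is nonzero. By Lemma \ref{lem:ext}, after translating $y$ we have
\[
a\leq x_{k-1}<y_0,\qquad y_d\leq g(x_{k-1})\leq x_{k-1}+L=x_{k+d}<b+d.
\]
So $y$ is inner and $M(y)\notin\C_B$. As $\M$ has self-extensions only in degrees divisible by $d$, we conclude that $\Ext_A^i(\C_B,\C_B)=0$ for $0<i<nd$.

Now let $x$ be inner in $[a,b]$, and compare it with the initial tuple $z=(a,\dots,a+d)$. We have $x_i>z_i$ for all $i$, so \eqref{eq:width} gives
\[
x_{n+d-1}>z_{n+d-1}=b+d-1.
\]
Thus $k(x)<n$. By Lemma \ref{lem:block}(c), the hypothesis of Lemma \ref{lem:criterion} holds, and therefore
\[
\C_B=\{X\mid\Ext_A^i(\C_B,X)=0\text{ for }0<i<nd\}.
\]
The reflected decomposition is also $n$-admissible, so the dual equality holds too. Hence $\C_B$ is $nd$-cluster tilting. It is $nd\Z$-cluster tilting by Proposition \ref{prop:ct}(b).
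\end{proof}

\begin{Thm}[Xing \cite{Xin26}; for $d=1$, Herschend--Kvamme--Vaso \cite{HKV25}]\label{thm:main}
Let $A=A^d_{\ul}$ be a non-self-injective $d$-Nakayama algebra, acyclic or cyclic, and let $n\geq2$. Then $\modn A$ has an $nd\Z$-cluster tilting subcategory if and only if $\ul$ has a decomposition $B$ in which every block $[a,b]$, of height $\ell$, satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $\ell=2$ and $b-a=n$.
\item[(b)] $\ell\geq3$, $(d+1)\mid(n-2)$ and $b-a=\frac{n-2}{d+1}(\ell+d-1)+\ell$.
\end{itemize}
In that case $B$ is unique, and
\[
\C_B=\add\bigl(\{A,DA\}\cup\{S_c\mid c\in B\}\bigr)
\]
is the only $nd\Z$-cluster tilting subcategory of $\modn A$. If $\ell_i\geq3$ for some $i$, then such a subcategory exists for at most one $n\geq2$.
\end{Thm}

\begin{proof}
The equivalence follows from Lemma \ref{lem:shape} and Propositions \ref{prop:necessary} and \ref{prop:sufficient}. These results also show that any $nd\Z$-cluster tilting subcategory $\C$ contains one of the form $\C_B$ with $B$ $n$-admissible. Hence $\C=\C_B$.

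It remains to recover $B$ and $n$. The blocks of height at least $3$ can be read off from $\ul$: they are the intervals $[a,b]$ such that $\{a+2,\dots,b\}$ is a maximal run of indices $i$ with $\ell_i\geq3$. Any one of them determines $n$ by (b). In the cyclic case there is at least one, because $\ul$ is not constant. So the rest of $V$ consists of finite intervals, and by (a) these must be divided into blocks of width $n$. Thus $B$ is determined by $\ul$ and $n$.
\end{proof}

\begin{Rem}
In the notation of \cite{Xin26}, a block of height $\ell$ and width $w$ is the homogeneous algebra $A^d_{\ell,w+1}$. A decomposition expresses $A$ as a gluing $A_1\Delta\cdots\Delta A_t$ of such algebras, or as its self-gluing $(A_1\Delta\cdots\Delta A_t)^c$, and the modules $S_c$ at the gluing points are the simple bridges. So Theorem \ref{thm:main} contains \cite[Theorems 3.15 and 3.24]{Xin26}, where in both statements $m_i$ is to be read as the width of $A_i$.

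For $A=A^d_{\ell,m}$ we recover \cite[Theorem 3.11]{Xin26}. If $\ell=2$, the condition is $n\mid(m-1)$, and $B=\{1,1+n,\dots,m\}$. If $\ell\geq3$, then $B=\{1,m\}$, the conditions are $(d+1)\mid(n-2)$ and $m=\frac{n-2}{d+1}(\ell+d-1)+\ell+1$, and $\C_B=\add(A\oplus DA)$.
\end{Rem}

\begin{Eg}
Let $d=n=2$ and let $\ul$ be cyclic with $(\ell_1,\ell_2,\ell_3)=(3,2,3)$. Then $B=1+3\Z$ is $2$-admissible. The block $[1,4]$ has height $3$, and $L=4$. Its initial tuples $123$, $124$, $134$ all continue with $x_3=5$, as \eqref{eq:width} requires. Its inner tuples are $234$, $235$, $245$, $345$. Applying $\Omega^{-2}$ to them gives $346$, $356$, $456$, $456$, and the corresponding modules lie in $\C_B$. So $\add(A\oplus DA\oplus S_1)$ is the unique $4\Z$-cluster tilting subcategory of $\modn A$.
\end{Eg}

\end{document}
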